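\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{firstthm}{Theorem \ref{triple}}
\newtheorem*{secondthm}{Theorem \ref{metric}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Bd}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Balg}{\mathcal B}
\newcommand{\Ealg}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[The Metric Condition for Toeplitz Type Extensions]{A Short Proof of the Metric Condition for Toeplitz Type Extensions of C*-Algebras}
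\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hawkins and Zacharias that their spectral triple on a Toeplitz type extension is a spectral metric space whenever the two triples it is built from are. The ideal part of a Lipschitz element factors through one fixed compact operator, and taking a third power turns this factorisation into total boundedness. We also determine the spectral dimension of the triple. Contrary to the original statement, it can be smaller than the sum of the two given dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}

A spectral triple on a C$^*$-algebra measures distances between states, as Connes observed in \cite{Con}. Rieffel \cite{Ri} showed that this distance induces the weak-$*$-topology exactly when the Lipschitz unit ball is totally bounded modulo the scalars. Following \cite{BMR}, a triple with this property is called a \textit{spectral metric space}. It is natural to ask which constructions of C$^*$-algebras preserve it.

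For extensions $0\to\K\otimes B\to E\to A\to 0$ with a positive splitting, Chakraborty \cite{Cha} obtained quantum metrics on $E$ from quantum metrics on $A$ and $B$, working with seminorms rather than Dirac operators. Christensen and Ivan \cite{CI} constructed spectral metric spaces on Toeplitz type extensions with $B=\C$. Hawkins and Zacharias \cite{HZ} did so for general unital $B$, which covers quantum $SU(2)$ and the equatorial Podle\'s spheres. Their theorem is the starting point of recent work of Bhatt, Guin and Saurabh \cite{BGS} on quantum Gromov--Hausdorff convergence. Kaad \cite{Kaa} has a related permanence result for external products, but it assumes a matrix version of the metric condition.

The only proof of the Hawkins--Zacharias theorem known to us is the original one. In this paper we give a shorter one, for the same Dirac operator and under the same hypotheses. It uses no result of \cite{HZ}.

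\subsection{Outline of the paper.}

Throughout, $A\subseteq\Bd(H_A)$ and $B\subseteq\Bd(H_B)$ are separable unital C$^*$-algebras acting nondegenerately on separable Hilbert spaces, with spectral triples $(\Alg,H_A,\D_A)$ and $(\Balg,H_B,\D_B)$. An operator on $H_A$ or $H_B$ keeps its name when it acts on $H_A\otimes H_B$. Let $\mathcal C(H_A)$ be the set of compact operators $y$ which preserve $\dom(\D_A)$ and for which $y\D_A$ and $\D_Ay$ are bounded. The setting of \cite{HZ} is as follows.

\begin{definition}\label{Toeplitz}
Let $P\in\Bd(H_A)$ be a projection of infinite rank which commutes with $A$ modulo compact operators. An extension
\[
0\longrightarrow\K(PH_A)\otimes B\longrightarrow E\stackrel{\sigma}{\longrightarrow}A\longrightarrow0
\]
is of \textit{Toeplitz type} if $E\subseteq \Bd(H_A\otimes H_B)$ consists of the operators
\begin{equation}\label{split}
e=x+PaP,\qquad x\in\K(PH_A)\otimes B,\quad a\in A,
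\end{equation}
this decomposition is unique, and $\sigma(e)=a$. The quadruple $(\Alg,H_A,\D_A,P)$ is of \textit{Toeplitz type} if $P$ commutes with $\D_A$ and $[P,\Alg]\subseteq\mathcal C(H_A)$. It is \textit{$P$-injective} if $\D_A$ is injective on $PH_A$.
\end{definition}

The unit of $E$ is $1_E=P$. Let $\Ealg\subseteq E$ be the $*$-algebra generated by the operators $PaP$ and $y\otimes b$, where $a\in\Alg$, $b\in\Balg$ and $y=PyP\in\mathcal C(H_A)$. Put $\D_A^p=P\D_A$ and $\D_A^q=(1-P)\D_A$, and define on $H_A\otimes H_B\otimes\C^2$
\[
\D_1=\begin{bmatrix}\D_A&\D_B\\ \D_B&-\D_A\end{bmatrix},\qquad
\D_2=\begin{bmatrix}\D_A^q&\D_A^p\\ \D_A^p&-\D_A^q\end{bmatrix},\qquad
\D_3=\begin{bmatrix}\D_B&0\\0&\D_B\end{bmatrix},
\]
together with $\Pi_1(e)=\sigma(e)\oplus\sigma(e)$ and $\Pi_2(e)=e\oplus\sigma(e)$. The Hawkins--Zacharias triple is given by
\[
H=(H_A\otimes H_B\otimes\C^2)^3,\qquad \Pi=\Pi_1\oplus\Pi_2\oplus\Pi_2,\qquad
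\D=\D_1\oplus\begin{bmatrix}0&\D_2-i\D_3\\ \D_2+i\D_3&0\end{bmatrix}.
\]
We write $s_0$ for spectral dimension and $N_T(R)$ for the number of eigenvalues of $T$ in $[-R,R]$, counted with multiplicity.

\begin{firstthm}
Let $E$ and $(\Alg,H_A,\D_A,P)$ be of Toeplitz type. Then $(\Ealg,H,\D)$, with the representation $\Pi$, is a spectral triple on $E$, and
\[
s_0(\D)=\limsup_{R\to\infty}\frac{\log N_{\D_A}(R)+\log N_{\D_B}(R)}{\log R}\leq s_0(\D_A)+s_0(\D_B).
\]
Equality holds if $\log N_T(R)/\log R$ converges for $T=\D_A$ or for $T=\D_B$.
\end{firstthm}

This is \cite[Theorem 4.7]{HZ} with one correction. Equality is asserted there without any condition, although the argument given yields only the inequality. Example \ref{counter} shows that equality can fail. The main theorem \cite[Theorem 5.7]{HZ} is not affected, and we prove it in full, including the version for the maximal Lipschitz algebras (see Section \ref{triples} for the notation).

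\begin{secondthm}
Let $E$ be of Toeplitz type, and let $(\Alg,H_A,\D_A,P)$ be of Toeplitz type and $P$-injective. If $(\Alg,H_A,\D_A)$ and $(\Balg,H_B,\D_B)$ are spectral metric spaces, then so is $(\Ealg,H,\D)$. If moreover $\Alg=C^{1,P}(A)$ and $\Balg=C^1(B)$, then so is $(C^1(E),H,\D)$.
\end{secondthm}

Here is the idea. Let $Y$ be the compact inverse of $\D_A$ on $PH_A$, and let $X$ be the set of ideal parts $x$ of the self-adjoint elements of the Lipschitz unit ball. Every $x\in X$ factors as $x=Yz=z^*Y$ with $\|z\|\leq2$. Hence
\[
x^3=z^*(YxY)z,\qquad\text{and so}\qquad\|x\|^3\leq4\|YxY\|.
\]
The same applies to differences, so $X$ is totally bounded as soon as $YXY$ is. Since $Y$ is compact, the latter can be checked one matrix entry at a time, and there it is the hypothesis on $B$.

The proof in \cite{HZ} first describes $C^1(E)$ as an extension of smooth algebras. It then shows that the seminorm is nondegenerate, splits two Lipschitz balls into auxiliary balls, identifies two of these isometrically with balls for $A$, and approximates the ball of the ideal uniformly by its spectral truncations, which are finally treated as sets of matrices over $B$ (Section 4.3 and 5.3--5.7 there). The factorisation and its third power replace this sequence of steps. In particular, no truncation estimate on the Lipschitz ball is needed, and nondegeneracy and finite diameter need no separate proofs.

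Several ingredients are not new. The splitting (\ref{split}) is used in \cite{Cha}, \cite{CI} and \cite{HZ}. The commutator formula of Lemma \ref{commutator} and the use of matrix entries in $B$ are from \cite{HZ}. The bound on $z=\D_Ax$ appears for $B=\C$ in \cite[Section 1]{CI}, and with constant $3$ in \cite{HZ}. The idea of looking at $YXY$ comes from Latr\'emoli\`ere's criterion for non-unital algebras \cite{Lat}, in which a ball is multiplied on both sides by a strictly positive element. Our contribution is to pass back from $YXY$ to $X$ by the elementary identity above, a step in the spirit of dominated convergence for operator ideals \cite[Chapter 2]{Sim}.

\section{Preliminaries on spectral triples and quantum metric spaces}

\subsection{Spectral triples.}\label{triples}

A \textit{spectral triple} $(\Alg,\mathcal H,T)$ on a unital C$^*$-algebra $A$ consists of a faithful, possibly degenerate, representation of $A$ on $\mathcal H$, a self-adjoint operator $T$ with compact resolvent, and a dense unital $*$-subalgebra $\Alg\subseteq A$ contained in
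\[
C^1(A)=\{a\in A: a\dom(T)\subseteq\dom(T)\text{ and }[T,a]\text{ is bounded}\}.
\]
In the setting of Definition \ref{Toeplitz}, $C^{1,P}(A)$ denotes the algebra of those $a\in C^1(A)$ for which $[\D_A^p,a]$ is bounded as well.

Domains can be handled by the following standard fact (cf.\ \cite{Chr}). Let $V$ be a core for $T$, and let $a$ and $w$ be bounded operators. Then $a$ preserves $\dom(T)$ and $[T,a]=w$ there if and only if
\begin{equation}\label{weak}
\langle T\eta,a\xi\rangle-\langle\eta,aT\xi\rangle=\langle\eta,w\xi\rangle\qquad(\xi,\eta\in V).
\end{equation}
Indeed, (\ref{weak}) extends to $\xi,\eta\in\dom(T)$, and then says that $a\xi\in\dom(T^*)=\dom(T)$ and $Ta\xi=aT\xi+w\xi$. Together with the Leibniz rule, this shows that $C^1(A)$ is a $*$-algebra and that the seminorm $L_T(a)=\|[T,a]\|$ is $*$-invariant.

The \textit{spectral dimension} is
\begin{equation}\label{dimension}
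s_0(T):=\inf\{s>0:\Tr(1+T^2)^{-s/2}<\infty\}=\limsup_{R\to\infty}\frac{\log N_T(R)}{\log R}.
\end{equation}
For the second equality, note that $N_T(R)\leq(1+R^2)^{s/2}\Tr(1+T^2)^{-s/2}$. Conversely, if $N_T(R)=O(R^t)$ with $t<s$, then summing over the ranges $2^j\leq|\lambda|<2^{j+1}$ shows that the trace is finite.

\subsection{Compact quantum metric spaces.}

Suppose that $L_T(1)=0$, and let $\mathcal U=\{a\in\Alg:L_T(a)\leq1\}$. The triple is a \textit{spectral metric space} if $d(\varphi,\psi)=\sup_{a\in\mathcal U}|\varphi(a)-\psi(a)|$ is a metric on the state space of $A$ which induces the weak-$*$-topology.

\begin{proposition}[Rieffel {\cite[1.8 and 1.9]{Ri}}]\label{Rieffel}
The following are equivalent.
\begin{enumerate}
\item $(\Alg,\mathcal H,T)$ is a spectral metric space.
\item The image of $\mathcal U$ in $A/\C1$ is bounded, and $\{a\in\mathcal U:\|a\|\leq r\}$ is totally bounded for one, and hence every, $r>0$.
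\item $\mathcal U\subseteq F+\C1$ for some totally bounded set $F\subseteq A$.
\end{enumerate}
\end{proposition}

Condition (2) is \textit{Rieffel's metric condition} as used in \cite{HZ}, and (3) is a rewording of it. Either of them forces $L_T$ to vanish only on the scalars.

\section{The spectral triple on the extension}

Choose an orthonormal basis $(\xi_m)$ of $H_A$ which diagonalises both $\D_A$ and $P$, and an orthonormal basis $(\eta_n)$ of $H_B$ which diagonalises $\D_B$. Write $\D_A\xi_m=\lambda_m\xi_m$ and $\D_B\eta_n=\mu_n\eta_n$. Then $H$ is the orthogonal sum of the six-dimensional spaces $V_{mn}=\xi_m\otimes\eta_n\otimes\C^6$. Initially $\D$ is defined on $(\dom(\D_A)\odot\dom(\D_B))\otimes\C^6$, where it is symmetric.

\begin{lemma}\label{square}
$\D$ is essentially self-adjoint, the span of the $V_{mn}$ is a core, and $\D^2=\lambda_m^2+\mu_n^2$ on $V_{mn}$.
\end{lemma}

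\begin{proof}
Each $V_{mn}$ is invariant, so $\D$ has an orthonormal basis of eigenvectors taken from these spaces. This gives the first two claims. On $\xi_m\otimes\eta_n\otimes\C^2$ we have $\D_1^2=\lambda_m^2+\mu_n^2$, $\D_2^2=\lambda_m^2$ and $\D_3=\mu_n$, which gives the third.
\end{proof}

We denote the closure by $\D$ too. From now on, expressions such as $\D_Ax$ and $[\D_B,x]$ are read as matrices in the basis $(\xi_m\otimes\eta_n)$, with norm $\infty$ if they do not represent bounded operators. As $\D_A$, $\D_B$ and $P$ are diagonal, multiplying by them involves no infinite sums. Thus $L(e)=\|[\D,\Pi(e)]\|$ is defined for every $e\in E$, and by (\ref{weak}) it is finite exactly when $e\in C^1(E)$.

\begin{lemma}\label{commutator}
For $e=x+PaP\in E$ we have $L(e)=\max\{\|[\D_A,a]\|,\|C_+\|,\|C_-\|\}$, where
\[
C_\pm=\begin{bmatrix}\pm i[\D_B,x]&P[\D_A^p,a]-x\D_A\\ \D_Ax+[\D_A^p,a]P&-[\D_A^q,a]\end{bmatrix}.
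\]
In particular $L(1_E)=0$.
\end{lemma}

\begin{proof}
Since $\D_B$ commutes with $a$, and $\D_A^qe=e\D_A^q=0$, we have $[\D_1,\Pi_1(e)]=[\D_A,a]\oplus(-[\D_A,a])$ and
\[
[\D_2\pm i\D_3,\Pi_2(e)]=\begin{bmatrix}\pm i[\D_B,e]&\D_A^pa-e\D_A^p\\ \D_A^pe-a\D_A^p&-[\D_A^q,a]\end{bmatrix}.
\]
Substituting $e=x+PaP$ and using $x=PxP$ gives $C_\pm$.
\end{proof}

\begin{theorem}\label{triple}
Let $E$ and $(\Alg,H_A,\D_A,P)$ be of Toeplitz type. Then $(\Ealg,H,\D)$, with the representation $\Pi$, is a spectral triple on $E$, and
\[
s_0(\D)=\limsup_{R\to\infty}\frac{\log N_{\D_A}(R)+\log N_{\D_B}(R)}{\log R}\leq s_0(\D_A)+s_0(\D_B).
\]
Equality holds if $\log N_T(R)/\log R$ converges for $T=\D_A$ or for $T=\D_B$.
\end{theorem}

\begin{proof}
The representation $\Pi$ is faithful because it contains the identity representation. The algebra $\Ealg$ is dense because $\mathcal C(H_A)$ contains the matrix units of the basis $(\xi_m)$.

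It suffices to check that $L$ is finite on the generators of $\Ealg$. For $e=y\otimes b$ we have $a=0$, and $y\otimes[\D_B,b]$, $y\D_A\otimes b$ and $\D_Ay\otimes b$ are bounded. For $e=PaP$ we have $x=0$, and $[\D_A,a]$ and $[\D_A^p,a]=P[\D_A,a]+[P,a]\D_A$ are bounded, as is their difference $[\D_A^q,a]$. In both cases Lemma \ref{commutator} gives $L(e)<\infty$.

Finally, Lemma \ref{square} gives
\[
N_\D(R)\leq6\,N_{\D_A}(R)\,N_{\D_B}(R)\leq N_\D(\sqrt2R).
\]
So $\D$ has compact resolvent, and the claims about $s_0(\D)$ follow from (\ref{dimension}).
\end{proof}

\section{The metric condition}

Assume now that the quadruple is $P$-injective. Let $Y$ be the inverse of $\D_A$ on $PH_A$, extended by zero on $(1-P)H_A$. It is a compact self-adjoint diagonal operator on $H_A$, and $Y\D_A=P$.

\begin{lemma}\label{factor}
If $e=x+PaP\in E$ and $L(e)\leq1$, then $x=Yz$ for an operator $z$ with $\|z\|\leq2$.
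\end{lemma}

\begin{proof}
Let $c$ be the lower left entry of $C_+$ in Lemma \ref{commutator}. Then $\|c\|\leq1$, $\|[\D_A,a]\|\leq1$ and $\D_Ax=Pc-P[\D_A,a]P$. Take $z=\D_Ax$.
\end{proof}

\begin{theorem}\label{metric}
Let $E$ be of Toeplitz type, and let $(\Alg,H_A,\D_A,P)$ be of Toeplitz type and $P$-injective. If $(\Alg,H_A,\D_A)$ and $(\Balg,H_B,\D_B)$ are spectral metric spaces, then so is $(\Ealg,H,\D)$. If moreover $\Alg=C^{1,P}(A)$ and $\Balg=C^1(B)$, then so is $(C^1(E),H,\D)$.
\end{theorem}

\begin{proof}
Let $e=x+PaP$ run through the self-adjoint elements of $\Ealg$, respectively $C^1(E)$, with $L(e)\leq1$. Let $X$ be the set of the resulting operators $x$, and write $x_{jk}\in B$ for the entries of $x$ relative to the basis $(\xi_m)$. By Lemmas \ref{commutator} and \ref{factor},
\begin{equation}\label{bounds}
\|[\D_A,a]\|\leq1,\qquad\|[\D_B,x_{jk}]\|\leq1,\qquad\|x_{jk}\|\leq\|x\|\leq2\|Y\|.
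\end{equation}
Moreover $a\in\Alg$ and $x_{jk}\in\Balg$. For $\Ealg$ this holds because $\sigma(\Ealg)=\Alg$ and $\Ealg\subseteq\Bd(H_A)\odot\Balg$, and for $C^1(E)$ it holds by Lemma \ref{commutator}.

By (\ref{bounds}) and Proposition \ref{Rieffel}(2) for $B$, each set $\{x_{jk}:x\in X\}$ is totally bounded. In other words, $SXT$ is totally bounded whenever $S$ and $T$ are matrix units on $H_A$. Since $X$ is bounded, this property survives linear combinations and norm limits in $S$ and in $T$. Hence $YXY$ is totally bounded.

For $x,x'\in X$, Lemma \ref{factor} and self-adjointness give $x-x'=Yw=w^*Y$ with $\|w\|\leq4$. Therefore
\begin{equation}\label{cube}
\|x-x'\|^3=\|(x-x')^3\|=\|w^*Y(x-x')Yw\|\leq16\,\|YxY-Yx'Y\|,
\end{equation}
and so $X$ is totally bounded.

By (\ref{bounds}) and Proposition \ref{Rieffel}(3) for $A$, there is a totally bounded set $F\subseteq A$ such that every $a$ above lies in $F+\C1$. So every $e$ lies in $G+\C1_E$, where $G=X+PFP$ is totally bounded. Taking real and imaginary parts, we see that the whole Lipschitz unit ball lies in $(G+iG)+\C1_E$. This is condition (3) of Proposition \ref{Rieffel}.
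\end{proof}

\begin{remark}
About the metric on $B$ we used only that $\{b\in\Balg:\|b\|\leq1,\ \|[\D_B,b]\|\leq1\}$ is totally bounded, so $B$ may have infinite diameter. Both this condition and $P$-injectivity are necessary. Indeed, if $p$ is the projection onto a basis vector $\xi_m\in PH_A$, then Lemma \ref{commutator} gives
\[
L(p\otimes b)\leq\|[\D_B,b]\|+|\lambda_m|\,\|b\|\qquad(b\in\Balg).
\]
As $b\mapsto p\otimes b$ is isometric, the condition on $B$ follows from Proposition \ref{Rieffel}(2) for $E$. And if $\lambda_m=0$, then $L$ vanishes on the non-scalar element $p\otimes1$.
\end{remark}

\section{Examples}

\subsection{The spectral dimension need not be additive.}

Upper limits need not add when they are approached along different scales. This is known for box-counting dimensions of products \cite{Sha}; compare also \cite[Section 2.3]{GI} on tensor products of spectral triples. The same thing happens here.

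\begin{example}\label{counter}
Let $A=B=\C$ act on $H_A=H_B=\ell^2$ and let $P=1$, so that $E$ is the unitisation of $\K$. Put $r_k=2^{k!}$ for $k\geq1$. Let $\D_A$ be diagonal with eigenvalues $r_k$ for $k$ even, and $\D_B$ with eigenvalues $r_k$ for $k$ odd, where $r_k$ has multiplicity $r_k$. The extension and the quadruple are of Toeplitz type, the quadruple is $P$-injective, and both triples are trivially spectral metric spaces.

Over either parity, $\sum r_k^{1-s}$ converges exactly when $s>1$. Hence $s_0(\D_A)=s_0(\D_B)=1$, and $s_0(\D)\geq1$ by the formula in Theorem \ref{triple}. Now take $k$ even and $l$ odd, and put $m=\max(k,l)$. By Lemma \ref{square}, this pair contributes $6r_kr_l\leq6r_m^{1+1/m}$ eigenvalues of $\D$, each of modulus at least $r_m$. There are at most $m$ such pairs for each $m$, so
\[
\Tr(1+\D^2)^{-s/2}\leq6\sum_{m\geq2}m\,r_m^{1+1/m-s}<\infty\qquad(s>1).
\]
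Thus $s_0(\D)=1$, whereas $s_0(\D_A)+s_0(\D_B)=2$.
\end{example}

\subsection{Quantum spheres.}

In \cite[Section 6.3]{HZ}, quantum $SU(2)$ and the equatorial Podle\'s spheres are realised as Toeplitz type extensions of $A=C(\mathbb T)$, with $B=C(\mathbb T)$ and $B=\C^2$ respectively. There $P$ is the Hardy projection and $\D_A=-i\,d/d\theta+\lambda$. Since $N_{\D_A}(R)\sim2R$, Theorem \ref{triple} gives $s_0(\D)=1+s_0(\D_B)$, which confirms the dimensions $2$ and $1$ stated in \cite{HZ}. For $\lambda>0$ the quadruple is $P$-injective and Theorem \ref{metric} applies.

\section{Outlook}

Inequality (\ref{cube}) uses neither the compactness of $Y$ nor the tensor product form of the ideal. For any bounded self-adjoint $h$, a set $X$ of self-adjoint operators of the form $hz$, with $\|z\|$ uniformly bounded, is totally bounded as soon as $hXh$ is. Hawkins and Zacharias ask whether their construction extends beyond Toeplitz type, and this observation suggests a more specific form of their question.

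\begin{question}
Let $0\to I\to E\stackrel{\sigma}{\to}A\to0$ have a unital completely positive splitting $s$. When is there a spectral triple on $E$, and a strictly positive $h\in I$, such that $e-s(\sigma(e))=hz$ with $\|z\|$ bounded uniformly over the Lipschitz unit ball?
\end{question}

\end{document}
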